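\documentclass{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\overline{\mathcal{E}}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Graphs with nearly maximal energy per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Van Dam, Haemers, and Koolen bounded the energy per vertex of a $k$-regular graph by its value for the
incidence graph of a projective plane of order $k-1$. We prove a stability version for every $k\geq3$: if a graph is
within $\delta$ of the bound, then all but a fraction $O(k^{3/2}\delta)$ of its vertices lie in disjoint, almost
complete incidence graphs of such planes. The exponent $3/2$ is best possible. It follows that the bound can be lowered
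by a constant times $k^{-3/2}$ whenever it is not attained. For graphs of large minimum degree, we also replace the
bound by a sharp one in terms of the degree sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a graph on $n$ vertices with adjacency eigenvalues $\lambda_1,\dots,\lambda_n$. Its energy, as defined by
Gutman \cite{gutman}, is $\mathcal{E}(\G)=\sum_i|\lambda_i|$, and its energy per vertex is
$\E(\G)=\mathcal{E}(\G)/n$.

McClelland's bound \cite{McC} gives $\E(\G)\leq\sqrt{k}$ for a $k$-regular graph. Van Dam, Haemers, and Koolen
\cite{DHK} improved this to
\[
\E(\G)\leq f(k):=\frac{k+(k^2-k)\sqrt{k-1}}{k^2-k+1}=\sqrt{k-1}+\frac1{k+\sqrt{k-1}}.
\]
For $k\geq3$, equality holds precisely when every component is the incidence graph of a projective plane of order
$k-1$. Arizmendi and Fern\'andez Hidalgo \cite{AF} found a proof using a quartic polynomial, and Acharya, Jiang, and
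Zhang \cite{AJZ} obtained the same bound for maximum degree $k$. These results leave open what happens when the plane
does not exist. As $n$ is unbounded, they do not even exclude that $f(k)$ is then still the supremum.

In this paper, we show that it is not. If there is no projective plane of order $k-1$, then every graph of maximum
degree at most $k$ satisfies
\[
\E(\G)\leq f(k)-ck^{-3/2},
\]
where $c>0$ is an explicit absolute constant. This follows from a description of the regular graphs that come close
to the bound. The nearest analogue that we know of is the stability theorem of He, Ma, and Yang \cite{HMY} for
$C_4$-free graphs on $q^2+q+1$ vertices. Here the number of vertices is arbitrary and $4$-cycles are allowed.

In Section \ref{sec:main} we state the stability theorem and reduce it to a statement about a single vertex, which we
prove in Section \ref{sec:plane}. In Section \ref{sec:tight} we use polarities to show that the theorem is optimal up
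to its constant. In Section \ref{sec:irr} we drop regularity. Arizmendi and Ju\'arez-Romero \cite{AJ} showed that
$\mathcal{E}(\G)\leq\sum_v\sqrt{d_v}$, where $d_v$ is the degree of $v$. We obtain the sharp bound
$\mathcal{E}(\G)\leq\sum_vf(d_v)$ when the minimum degree is large.

\section{Nearly maximal energy per vertex}\label{sec:main}

In Sections \ref{sec:main}--\ref{sec:tight} we let $k\geq3$ and write
\[
q=k-1,\qquad \theta=\sqrt q,\qquad \nu=k^2-k+1=(k-\theta)(k+\theta),\qquad C=4\cdot10^6.
\]
Note that $\theta\leq k/2$ and $\frac34k^2\leq\nu\leq k^2$. A \emph{near-plane} of \emph{deficiency} $m$ in $\G$ is a
subgraph, not necessarily induced, that is isomorphic to the incidence graph of a projective plane of order $q$ from
which $m\leq k/20$ lines have been deleted.

\begin{theorem}\label{thm:main}
Let $k\geq3$, and let $\G$ be a $k$-regular graph on $n$ vertices with $\E(\G)=f(k)-\delta$. Then $\G$ contains a
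(possibly empty) family of vertex-disjoint near-planes such that
\begin{enumerate}[(i)]
\item at most $Ck^{3/2}\delta n$ vertices are not covered, and
\item the sum of the deficiencies is at most $\frac1{10}Ck^{1/2}\delta n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix, $|A|=(A^2)^{1/2}$, and $H=A^2-qI$. Then $H$ is a symmetric nonnegative integer matrix
with unit diagonal and row sums $\nu$. The entry $|A|_{xx}$ is the energy of the vertex $x$ in the sense of \cite{AJ}.
Put
\[
\eta_x=2\theta k\bigl(f(k)-|A|_{xx}\bigr),\qquad \zeta_x=\eta_x+\frac1\nu\sum_yH_{xy}\eta_y,\qquad
W_x=\{y:H_{xy}\geq1\}.
\]
Then $|W_x|\leq\nu$ and $\sum_x\zeta_x=4\theta k\delta n\leq4k^{3/2}\delta n$. In the next section we prove that all
$\eta_x$ are nonnegative, and that the following holds.
\begin{enumerate}
\item[$(*)$] If $\zeta_x\leq10^{-6}$, then $\G$ contains a near-plane $\Pi_x$ of deficiency $m_x\leq28000\,k\zeta_x$
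    whose lines all belong to $W_x$.
\end{enumerate}

Suppose that two near-planes, of deficiencies $m$ and $m'$, have a common vertex. At every common vertex they share at
least $d=k-m-m'$ edges. Their intersection is bipartite without $4$-cycles, so each of its two sides has at least
\begin{equation}\label{eq:overlap}
d^2-d+1\geq\nu-2k(m+m')>\nu/2
\end{equation}
vertices. Thus the two share more than half of their vertices, and having a common vertex is an equivalence relation on
near-planes. From each class we choose a member of smallest deficiency. The chosen near-planes are disjoint. Let $T$ be
the set of vertices that they do not cover.

If $\zeta_x\leq10^{-6}$, then by \eqref{eq:overlap} at least $\nu-4km_x$ lines of $\Pi_x$ are covered. Hence
$\sum_{y\in T}H_{xy}\leq4km_x\leq10^6\nu\zeta_x$. The bound $\sum_{y\in T}H_{xy}\leq10^6\nu\zeta_x$ is trivial for all
other $x$. Summing over $x$ gives $|T|\leq10^6\sum_x\zeta_x$, which proves (i).

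Now let $\Pi$ be a chosen near-plane, of deficiency $m$, and let $x$ be one of its lines. If $\zeta_x\leq10^{-6}$, then
$\Pi$ and $\Pi_x$ each have more than $\nu/2$ lines in $W_x$. So they are equivalent, and $m\leq m_x$. Otherwise we use
$m\leq k/20$. In both cases $m\leq50000\,k\zeta_x$. As $\Pi$ has at least $k^2/2$ lines, the deficiencies add up to at
most $10^5k^{-1}\sum_x\zeta_x$, which proves (ii).
\end{proof}

For $\delta=0$ we recover the characterization in \cite{DHK}. We also obtain two better bounds.

\begin{corollary}\label{cor:gap}
Let $k\geq3$.
\begin{enumerate}[(a)]
\item If there is no projective plane of order $k-1$, then every graph $\G$ of maximum degree at most $k$ satisfies
    $\E(\G)\leq f(k)-C^{-1}k^{-3/2}$.
\item If $\G$ is connected, $k$-regular, and not the incidence graph of a projective plane, then
    $\E(\G)\leq f(k)-C^{-1}k^{-5/2}$.
\end{enumerate}
\end{corollary}

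\begin{proof}
(a) There are no near-planes, so for regular graphs this follows from (i). In general, take two copies of $\G$ and join
the two copies of each vertex of degree less than $k$. The new spectrum is the union of those of $A+D$ and $A-D$, for a
diagonal matrix $D$. By the triangle inequality for the trace norm, the energy per vertex has not decreased. Repeating
this step leads to a $k$-regular graph.

(b) A near-plane of deficiency $0$ would be a component, so all deficiencies are positive. Therefore
$n\leq Ck^{3/2}\delta n+2\nu\cdot\frac1{10}Ck^{1/2}\delta n\leq Ck^{5/2}\delta n$.
\end{proof}

By the Bruck--Ryser theorem \cite{BR}, part (a) applies whenever $k\equiv2,3\pmod4$ and $k-1$ is not a sum of two
squares. These values $k=7,15,22,23,\dots$ have density $\frac12$.

\section{Finding a plane around a vertex}\label{sec:plane}

In this section we prove $(*)$. We fix a vertex $x$ and omit it from $\eta_x$, $\zeta_x$, and $W_x$. The neighborhood
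of a vertex $y$ is denoted by $\G(y)$. The polynomial in our first lemma is the one used in \cite{AF,AJZ}; we apply it
at a single vertex.

\begin{lemma}\label{lem:local}
We have $\eta\geq0$, and
\[
\sum_yH_{xy}(H_{xy}-1)\leq\tfrac94k\eta,\qquad \bigl(H^2(\nu I-H)\bigr)_{xx}\leq6k^3\eta.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure on $[0,k]$ with moments $(|A|^j)_{xx}$. Its second moment is $k$, and its fourth
moment is $2k^2-k+\sum_yH_{xy}(H_{xy}-1)$. The polynomial
\[
g(s)=(s-\theta)^2(k-s)(s+k+2\theta)
\]
is nonnegative on $[0,k]$ and has the form $-s^4+\alpha s^2-2\theta(k+\theta)^2s+\beta$. It has integral zero for the
measure with mass $1/\nu$ at $k$ and mass $1-1/\nu$ at $\theta$, whose first, second, and fourth moments are $f(k)$,
$k$, and $2k^2-k$. Comparing the two measures gives
\[
\sum_yH_{xy}(H_{xy}-1)+\int g\,d\mu=\frac{(k+\theta)^2}{k}\,\eta.
\]
As $(k+\theta)^2\leq\frac94k^2$, the first two claims follow. So does the third, because
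$(s^2-q)^2(k^2-s^2)\leq(k+\theta)^2g(s)$ on $[0,k]$.
\end{proof}

Our next step is to find many neighborhoods that intersect almost like the lines of a plane.

\begin{lemma}\label{lem:gram}
If $\zeta\leq10^{-6}$, then there is a set $W'\subseteq W$ such that
\[
|W'|\geq\nu-800k\zeta\qquad\text{and}\qquad\sum_{y,z\in W'}(H_{yz}-1)^2\leq800k^2\zeta.
\]
\end{lemma}

\begin{proof}
Let $w=|W|$, and let the principal submatrix $H_W$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_w$. These are at
most $\nu$. Write $\lambda_i=s_i^2-q$ with $s_i\geq0$, so that the $s_i^2$ are the eigenvalues of $(A^2)_W$. Let $h$ be
column $x$ of $H$, regarded as a vector on its support $W$, and let $\mathbf j$ be the all-one vector. By Lemma
\ref{lem:local}, the three numbers
\[
\nu-w,\qquad \|h\|^2-\nu,\qquad \|h-\mathbf j\|^2
\]
lie between $0$ and $\frac94k\eta$, and
\begin{equation}\label{eq:rayleigh}
h^{\top}(\nu I-H_W)h\leq6k^3\eta.
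\end{equation}
In particular, $k^2-s_1^2=\nu-\lambda_1\leq8k\eta$.

Every unit vector $u$ satisfies $u^\top|A|u\leq(u^\top A^2u)^{1/2}$. Summing over an orthonormal eigenbasis of
$(A^2)_W$ gives $\sum_{y\in W}|A|_{yy}\leq\sum_is_i$. Since $\sum_is_i^2=wk$ and
$k+q-2\theta f(k)=(k-\theta)^2/\nu$, we obtain
\[
\sum_{i=1}^w(s_i-\theta)^2\leq\frac w\nu(k-\theta)^2+\frac1k\sum_{y\in W}\eta_y\leq(k-\theta)^2+k(\zeta-\eta).
\]
Moreover, $(k-\theta)^2-(s_1-\theta)^2\leq k^2-s_1^2\leq8k\eta$. Hence $\sum_{i\geq2}(s_i-\theta)^2\leq8k\zeta$. It
follows that $s_i+\theta\leq3\sqrt k$ for $i\geq2$, and therefore $\sum_{i\geq2}\lambda_i^2\leq72k^2\zeta$.

In particular $\lambda_2<\nu/2$. If $\tilde h$ is the projection of $h$ on the eigenvector for $\lambda_1$, then
\eqref{eq:rayleigh} gives $\|h-\tilde h\|^2\leq16k\eta$. Thus $\|\tilde h-\mathbf j\|^2\leq31k\eta$, and
\[
H_W=\frac{\lambda_1}{\|\tilde h\|^2}\,\tilde h\tilde h^\top+R,\qquad
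0.99\leq\frac{\lambda_1}{\|\tilde h\|^2}\leq1.01,\qquad\sum_{y,z}R_{yz}^2\leq72k^2\zeta.
\]
Let $W'$ be the set of $y\in W$ with $|\tilde h_y-1|\leq\frac15$. This excludes at most $775k\eta$ elements of $W$. For
$y,z\in W'$ we have $|H_{yz}-1-R_{yz}|<\frac12$. As $H_{yz}$ is an integer, this implies $|H_{yz}-1|\leq2|R_{yz}|$, and
the lemma follows.
\end{proof}

The number of wrong intersections may still be of order $k^2$, which is comparable to the number of lines. We show that
they can all be removed by deleting only $O(k)$ lines. The completion of the resulting partial plane is a special case
of theorems of Dow \cite{Dow} and Metsch \cite{Metsch}; we include the short argument.

\begin{lemma}\label{lem:clean}
Let $0\leq\xi\leq\frac1{100}$. Consider a family of $w$ sets of size $k$, called lines, where $\nu-\xi k\leq w\leq\nu$
and repetitions are allowed. Suppose that every point is on at most $k$ lines, and that
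$\sum(|L\cap M|-1)^2\leq\xi k^2$, the sum being over ordered pairs of distinct members. Then there is a subfamily of
at least $\nu-35\xi k$ members that are distinct lines of a projective plane of order $q$.
\end{lemma}

\begin{proof}
Put $E_{LM}=|L\cap M|-1$ for $L\neq M$, and $\varepsilon(L)=\sum_{M\neq L}E_{LM}^2$. Let $r_p$ be the number of lines
through $p$. Call $p$ \emph{good} if $r_p=k$ and no two lines through $p$ have another common point, and \emph{bad}
otherwise. At most $\xi k^2$ points lie in an intersection $L\cap M$ of size at least $2$.

We first find the point set. Counting pairs of lines gives
\begin{equation}\label{eq:count}
\sum_pr_p(k-r_p)=w(\nu-w)-\sum_{L\neq M}E_{LM},
\end{equation}
which is at most $2\xi k^3$. Since $\sum_pr_p=wk$, at least $w-2\xi k^2$ points have $r_p=k$, and so at least $k^2/2$
points are good. By averaging, some good point $p_0$ satisfies $\sum_{M\ni p_0}\varepsilon(M)\leq2\xi k$. The union $P$
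of the lines through $p_0$ has $\nu$ points. It contains every other line that meets each of these exactly once. We
delete the at most $2\xi k$ lines that are not contained in $P$.

Now let $r_p$, good, and bad refer to the remaining lines. We have $\sum_{p\in P}(k-r_p)\leq3\xi k^2$, so $P$ has at
most $4\xi k^2$ bad points. Call a line \emph{spoiled} if it has at least $k/3$ bad points. If $t\leq k/3+1$, then any
$t$ spoiled lines cover at least
\[
\frac{tk}3-\binom t2-\xi k^2\geq\frac{tk}6-\xi k^2
\]
bad points, whence $t\leq30\xi k$. This rules out $t=\lceil k/3\rceil$, so there are at most $30\xi k$ spoiled lines.

Suppose that $E_{LM}\neq0$ and that $M$ is not spoiled. A good point $p$ of $M$ is not on $L$, and the lines through
$p$ partition $P\setminus\{p\}$. Hence $\sum_{M'\ni p}E_{LM'}=0$, and $E_{LM'}\neq0$ for some line $M'\neq M$ through
$p$. Different good points of $M$ give different lines $M'$, so $\varepsilon(L)\geq2k/3$. At most $\frac32\xi k$ lines
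$L$ have this property. We delete these and the spoiled lines. This leaves $\nu-m$ lines, with $m\leq35\xi k\leq k$,
any two of which meet in exactly one point.

It remains to complete such a family on $P$. Each point is on at most $k$ of its lines, because $|P|=1+kq$. Let
$e_p=k-r_p$ for this family. Then $\sum e_p=km$, and \eqref{eq:count} gives $\sum e_p(k-e_p)=m(\nu-m)$. If
$1\leq m\leq k$, then
\[
\sum_{p\in P}e_p(e_p-2)=m(m-k-1)<0,
\]
so some point $p$ is on exactly $q$ lines. The point $p$ and the $q$ points not on these lines form a set of size $k$.
Every line meets this set exactly once, since a line that misses $p$ has exactly $q$ points on the lines through $p$.
We add the set as a new line and repeat. When $m=0$ we have a projective plane.
\end{proof}

Let $\zeta\leq10^{-6}$, and apply Lemma \ref{lem:clean} with $\xi=800\zeta$ to the sets $\G(y)$, $y\in W'$. We find
vertex sets $\LL\subseteq W$ and $P$ such that the sets $\G(y)$, $y\in\LL$, are all but $m$ of the lines of a
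projective plane on $P$, where $m\leq28000\,k\zeta\leq k/20$. Every point of $P$ has at least $k-m$ neighbors in $\LL$.
To finish the proof of $(*)$, we must show that no vertex is both a point and a line. The symmetry argument below is a
variant of a lemma of F\"uredi; see \cite[Sec.~2.2]{HMY}.

\begin{lemma}\label{lem:polarity}
The sets $\LL$ and $P$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that $Z=\LL\cap P$ is not empty. A vertex of $Z$ has all its neighbors in $P$, and hence at least $k-m$
neighbors in $Z$. Counting the points of $Z$ on the lines through one of them gives
$|Z|\geq1+(k-m)(k-m-1)\geq\nu-2km$. Let $t=|\LL\setminus P|$. These $t$ lines are contained in $P\setminus Z$. Any
$j\leq k$ lines cover at least $jk/2$ points, so $t\leq4m$. But then $|P\setminus Z|=m+t<k$, which forces $t=0$. Thus
$P=\LL\cup B$ with $|B|=m$.

Put $\pi(y)=\G(y)$ for $y\in\LL$. For $b\in B$, two points of $\G(b)\cap\LL$ have $b$ as their only common neighbor, so
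the line joining them is one of the $m$ missing lines. There are more than $m$ such points. By the de Bruijn--Erd\H{o}s
theorem \cite{dBE}, a noncollinear set determines at least as many lines as it has points. So $\G(b)\cap\LL$ lies on a
single missing line, which we call $\pi(b)$. These lines are distinct, because two of the sets $\G(b)\cap\LL$ share at
most one point and so have more than $k$ points together. Hence $\pi$ is a bijection from points to lines.

Let $N$ be the incidence matrix whose row $p$ is the characteristic vector of $\pi(p)$. For $y\in\LL$, the point $y$ is
on the $k$ lines $\pi(p)$ with $p\in\G(y)$, so column $y$ of $N$ equals row $y$. For $b\in B$, the difference of row
$b$ and column $b$ is therefore supported on $B$. It is orthogonal to all rows $y\in\LL$, as $NN^\top=N^\top N$. Since
$k-m>m$, each point of $B$ is the only point of $B$ on some line $\G(y)$ with $y\in\LL$. So the difference is zero, and
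$N$ is symmetric.

Thus $\pi$ is a polarity. As $\G$ has no loops, it has at most $m$ absolute points. This contradicts Baer's theorem
\cite{Baer} that a polarity of a plane of order $q\geq2$ has at least $q+1$ absolute points.
\end{proof}

\section{Polarities and tightness}\label{sec:tight}

Both exponents in Theorem \ref{thm:main} are best possible, and so is the one in Corollary \ref{cor:gap}(b).

\begin{theorem}\label{thm:tight}
Let $k\geq5$, and let $k-1$ be a prime power.
\begin{enumerate}[(a)]
\item There is a $k$-regular graph $\G$ without near-planes for which $\E(\G)\geq f(k)-2k^{-3/2}$.
\item There is a connected $k$-regular graph $\G$ on $2\nu$ vertices that has a $4$-cycle and for which
    $\E(\G)\geq f(k)-4k^{-5/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The polarity of $PG(2,q)$ given by the standard bilinear form yields a symmetric incidence matrix $N$ with exactly $k$
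ones on the diagonal. The matrix $U=\theta^{-1}\bigl(N-(k+\theta)^{-1}J\bigr)$ is orthogonal, and
$\tr(U^\top N)=\nu f(k)$. The trace norm of any $\nu\times\nu$ matrix $N'$ is at least $\tr(U^\top N')$.

(a) Let $D$ be the diagonal part of $N$, and let $\G$ have adjacency matrix
\[
\begin{pmatrix}N-D&D\\ D&N-D\end{pmatrix}.
\]
Its spectrum is the union of those of $N$ and $N-2D$. So $\mathcal{E}(\G)\geq2\nu f(k)-2k/\theta$, which gives the
stated bound. The smallest eigenvalue is at least $-\theta-2$, so a bipartite subgraph has at most
$\nu(k+\theta+2)/2\leq0.9\,k\nu$ edges. A near-plane has more edges than that.

(b) Take incident pairs $(p,L)$ and $(p',L')$ with $p\notin L'$ and $p'\notin L$. In the incidence graph, replace these
two edges by $(p,L')$ and $(p',L)$. The graph stays connected and $k$-regular, and gains a $4$-cycle. The value of
$\tr(U^\top N)$ drops by $2/\theta$, so $\E(\G)\geq f(k)-2/(\theta\nu)$.
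\end{proof}

In (a) no vertex can be covered, although $k^{3/2}\delta\leq2$. In (b) every near-plane has positive deficiency,
although $k^{1/2}\delta n\leq8$.

\section{Irregular graphs}\label{sec:irr}

This section is independent of the previous ones. We let $d_0=25000$, a value that we have not optimized.

\begin{theorem}\label{thm:degrees}
Every graph $\G$ satisfies
\[
\mathcal{E}(\G)\leq\sum_{d_v\geq d_0}f(d_v)+\sum_{d_v<d_0}\sqrt{d_v}.
\]
If the minimum degree is at least $d_0$, then equality holds if and only if every component of $\G$ is the incidence
graph of a projective plane.
\end{theorem}

The proof rests on an inequality for the edges at one vertex. Fix a real number $x>0$. For $a,s\geq1$, let
\[
\varphi(a,s)=\frac{s-1}{x+(a-1)s},\qquad
\varphi_s(a,s)=\frac{\partial\varphi}{\partial s}(a,s)=\frac{x+a-1}{(x+(a-1)s)^2}.
\]
The function $\varphi_s$ is nonincreasing in both variables. Define $\omega$ by $\omega(1)=0$ and
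$\omega'(s)=\varphi_s(r,s)$, where $r=\max(s,d_0)$. Then $\omega$ is increasing and concave,
$\omega(b)\leq\varphi(d_0,b)$ for $b\geq1$, and
\begin{equation}\label{eq:tangent}
\omega(b)-\omega(a)\leq\varphi(a,b)-\varphi(a,a)\qquad(a\geq d_0,\ b\geq1),
\end{equation}
with strict inequality if $b\geq d_0$ and $b\neq a$. Put $\gamma(a)=(1+\varphi(a,a))/a$ for $a\geq d_0$, and
$\gamma(a)=1/a$ for $a<d_0$.

\begin{lemma}\label{lem:star}
Let $t_1,\dots,t_a>0$ and $b_1,\dots,b_a\geq1$. Put $\sigma=\sum t_i$, $T=\sum t_i^2$, and $B=\sum b_i$. Then
\[
T+\sum_i\frac{t_i^2(b_i-1)}{x+B-b_i}\geq\gamma(a)\sigma^2+\sum_it_i^2\bigl(\omega(b_i)-\omega(T/t_i^2)\bigr).
\]
For $a\geq d_0$, equality requires that all $t_i$ are equal and that \eqref{eq:tangent} is an equality for $b=B/a$.
\end{lemma}

\begin{proof}
We may assume that $T=1$. Let $b=\sum t_i^2b_i$, so that $\sum t_i^2\omega(b_i)\leq\omega(b)$. Put
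$\rho=a-\sigma^2\geq0$, $c=x+a-1$, and $Y=x+B-1$. The left-hand side equals $Q=\sum t_i^2Y/(Y-b_i+1)$. Cauchy--Schwarz
gives $\sigma^2\leq Q(a-1+c/Y)$, and convexity gives $Q\geq Y/(Y-b+1)$, that is, $Q(b-1)/Y\leq Q-1$. Eliminating $Y$,
and using $Q\geq1$, we find
\[
Q-1\geq(1-\rho)_+\,\varphi(a,b),
\]
where the subscript denotes the positive part. If $a<d_0$, then we are done, because $\omega\geq0$ and
\[
Q-\sigma^2/a\geq(1-\rho)_+\varphi(a,b)+\rho/a\geq\min(\varphi(a,b),1/a)\geq\varphi(d_0,b)\geq\omega(b).
\]

Let $a\geq d_0$ and $P=x+a^2-a$. It suffices to show that $G\leq S$, with strict inequality if $\rho>0$, where
\begin{align*}
G&=\omega(a)-\sum_it_i^2\omega(t_i^{-2}),\\
S&=(1-\rho)_+\varphi(a,b)-\varphi(a,a)+\rho\gamma(a)-\omega(b)+\omega(a).
\end{align*}
For $s\geq a$ we have $\omega'(s)\leq\frac{c}{2(a-1)}\cdot\frac{2s-1}{(x+s^2-s)^2}$, and so
$\omega(b)-\omega(a)\leq\frac{c}{2(a-1)P}\leq\frac{2c}{3aP}$. Also $\gamma(a)-\varphi(a,a)=\frac c{aP}$. Together with
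\eqref{eq:tangent}, this gives
\[
S\geq\frac{\rho c}{3aP}\quad(\rho\leq1),\qquad
S\geq\frac c{3aP}+\frac{\rho-1}a\geq\frac{\rho c}{3aP}\quad(\rho\geq1).
\]
To bound $G$, note that $\sum(t_i-\sigma/a)^2=\rho/a$, so that $t_i\leq(1+\sqrt\rho)/\sqrt a$.

Suppose first that $\rho\geq4$. The arithmetic-geometric mean inequality gives $\omega'(s)\leq1/(4(s-1)^2)$, and also
$\omega'(s)\leq1/(d_0-1)$. Using the first for $s\geq8$ and the second otherwise, we get $\omega'(s)\leq1/(3s^2)$.
Hence
\[
G\leq\frac13\sum_it_i^4\leq\frac{(1+\sqrt\rho)^2}{3a}\leq\frac{\rho-1}a<S.
\]

Now let $\rho<4$. Then $t_i^2\leq9/a$ and $\sum(t_i-a^{-1/2})^2\leq2\rho/a$, so $\sum(t_i^2-1/a)^2\leq32\rho/a^2$. For
$s\geq a/9$ with $s\neq d_0$,
\[
s^3|\omega''(s)|\leq\frac{4rs^3(x+r-1)}{(x+(r-1)s)^3}\leq5\,\frac{x+r-1}{x+(r-1)s}\leq\frac{500c}P.
\]
In the last step we replaced $r$ and $s$ by $a/9$, as the fraction is nonincreasing in both. The second derivative of
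$p\,\omega(1/p)$ is $s^3\omega''(s)$ with $s=1/p$. Expanding this function around $p=1/a$ and summing over $p=t_i^2$,
we find $G\leq8000\rho c/(a^2P)$. Since $a>24000$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
Passing to the bipartite double, we may assume that $\G$ is bipartite. Let $\Phi_x(d)=\log(x+d)$ for $d<d_0$, and
\[
\Phi_x(d)=\frac{\log(x+d^2)+(d^2-d)\log(x+d-1)}{d^2-d+1}\qquad\text{for }d\geq d_0.
\]
For $d\geq1$ we have $\log(x+d-1)<\Phi_x(d)\leq\log(x+d)$, so $\Phi_x$ is increasing. A direct calculation gives
$\partial\Phi_x(d)/\partial x=1/(x+1/\gamma(d))$. For a spanning subgraph $\Delta$ of $\G$, with adjacency matrix $A$
and degrees $d_v$, put
\[
\Psi_\Delta(x)=\sum_v\Phi_x(d_v)-\log\det(xI+A^2).
\]
As in Coulson's formula \cite{Coulson}, we use $\pi|\lambda|=\int_0^\infty\log(1+\lambda^2/y^2)\,dy$. It shows that the
bound in the theorem exceeds $\mathcal{E}(\G)$ by $\frac1\pi\int_0^\infty\Psi_\G(y^2)\,dy$. So it suffices to prove
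$\Psi_\G\geq0$.

We claim that $\Psi_\Delta'(x)\leq0$ whenever $\Delta$ minimizes $\Psi_\Delta(x)$ for the given $x$. The continuous
function $\min_\Delta\Psi_\Delta$ is then nonincreasing. As it tends to $0$ for $x\to\infty$, it is nonnegative, as
required.

Fix $x$ and a minimizer $\Delta$. Let $Z=(xI+A^2)^{-1}$, and let $t_{uv}$ be the entries of the symmetric matrix $AZ$.
If $N$ is the biadjacency matrix of $\Delta$, then $\det(xI+A^2)$ is the square of the determinant of
$\bigl(\begin{smallmatrix}\sqrt xI&N\\-N^\top&\sqrt xI\end{smallmatrix}\bigr)$. Deleting an edge $uv$ is a rank-two
change, which multiplies the latter determinant by $(1-t_{uv})^2+xZ_{uu}Z_{vv}$. If $t_{uv}\leq0$, this would decrease
$\Psi_\Delta(x)$. Hence $t_{uv}>0$ on all edges.

Put $\sigma_v=\sum_{u\sim v}t_{uv}$ and $T_v=\sum_{u\sim v}t_{uv}^2$. For $y\sim z$ let $b_{yz}=T_y/t_{yz}^2$, so that
$\sum_{z\sim y}1/b_{yz}=1$, and let $B_z=\sum_{y\sim z}b_{yz}$. From $xZ+A(AZ)=I$ and $Z=xZ^2+(AZ)^2$ we get
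\[
Z_{vv}=\frac{(1-\sigma_v)^2}x+T_v+O_v,\qquad\text{where }O_v=x\sum_{z\neq v}Z_{zv}^2+\sum_{y\not\sim v}t_{yv}^2.
\]
For $z\neq v$, the first identity gives $\sum_{u\sim v,z}t_{uv}=-xZ_{zv}-\sum_{y\sim z,\,y\not\sim v}t_{yv}$. The terms
on the left are positive, so Cauchy--Schwarz yields
\[
\sum_{u\sim v,z}\frac{t_{uv}^2}{x+B_z-b_{uz}}\leq xZ_{zv}^2+\sum_{y\sim z,\,y\not\sim v}\frac{t_{yv}^2}{b_{yz}}.
\]
Summing over all ordered pairs $v\neq z$, we obtain
\[
\sum_z\sum_{u\sim z}\frac{t_{uz}^2(b_{uz}-1)}{x+B_z-b_{uz}}\leq\sum_vO_v.
\]
Now apply Lemma \ref{lem:star} at every vertex $z$. We may ignore isolated vertices, which contribute nothing to
$\Psi_\Delta$. The terms $t_{uz}^2\bigl(\omega(T_u/t_{uz}^2)-\omega(T_z/t_{uz}^2)\bigr)$ from the two ends of an edge
cancel, and so
\[
\tr Z\geq\sum_z\Bigl(\frac{(1-\sigma_z)^2}x+\gamma(d_z)\sigma_z^2\Bigr)\geq\sum_z\frac1{x+1/\gamma(d_z)}.
\]
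This says that $\Psi'_\Delta(x)\leq0$, which proves the claim.

Finally, suppose that the minimum degree is at least $d_0$ and that equality holds. Then $\Psi_\G$ vanishes
identically, so $\G$ is a minimizer and Lemma \ref{lem:star} is tight at every vertex. Thus $t$ is constant on the
edges of each component, and $b_{uz}=d_u$. By the equality case of \eqref{eq:tangent}, the degree of each vertex is the
average degree of its neighbors. So the components are regular, and the characterization in \cite{DHK} applies to the
original graph. The converse is immediate.
\end{proof}

\section{Conclusion and final remarks}

We have shown that for $k\geq3$ the supremum of the energy per vertex over $k$-regular graphs equals $f(k)$ if and only
if there is a projective plane of order $k-1$, and that it is smaller by at least $C^{-1}k^{-3/2}$ otherwise.

Although Theorem \ref{thm:main} is tight, we have not determined the true size of this gap. If $k\equiv7\pmod8$ is
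prime, then there is no plane of order $k-1$, and the elliptic semiplanes in \cite{DHK} show only that the gap is
$O(k^{-1/2})$. A lower bound of larger order than ours would have consequences for cages. Indeed, a $k$-regular
bipartite graph without $4$-cycles on $2(\nu+d)$ vertices has $NN^\top=qI+J-F$, where $F$ is the adjacency matrix of a
$d$-regular graph. The inequality $\sqrt{q-\lambda}\geq\theta-\lambda/(2\theta)-\lambda^2/(2\theta^3)$, applied to the
eigenvalues of $F$, then gives $\E\geq f(k)-O(dk^{-3/2})$. So one would have to rule out such graphs for every fixed
$d$ and all large $k$ under consideration.

It would also be interesting to remove the threshold $d_0$ from Theorem \ref{thm:degrees}. We expect that
$\mathcal{E}(\G)\leq\sum_vf(d_v)$ holds for every graph without isolated vertices, but our proof does not reach small
degrees.

\end{document}
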